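\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}
\allowdisplaybreaks

\title[A short proof for the 3D irrotational Euler--Riesz system]{A short proof of global existence and decay for the irrotational Euler--Riesz system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Jung and Lee proved that small irrotational perturbations of the constant state of the three-dimensional Euler--Riesz system are global and decay at the linear rate, for every exponent $0<\sigma<2$. We give a short proof of their theorem with the same function spaces and decay rates. The normal form is controlled by one dyadic kernel bound and H\"older's inequality. The energy estimate follows from one skew-symmetry identity, which survives a frequency truncation, so no local existence theory is needed.
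\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Euler--Riesz system
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (x,t)\in\R^3\times\R_+,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla(c_\gamma\rho^\gamma)=-\rho\nabla|\nabla|^{-\sigma}(\rho-1)
\end{aligned}
\end{equation}
for a density $\rho$ and a velocity $u$, starting from $(\rho,u)|_{t=0}=(1+n_0,u_0)$. Here $c_\gamma>0$, $\gamma>1$, $|\nabla|=(-\Delta)^{1/2}$ and $0<\sigma<2$. The endpoint $\sigma=2$ is the Euler--Poisson system for electrons in a uniform ion background.

\subsection{Main result}
Without the interaction force, arbitrarily small perturbations of $(\rho,u)=(1,0)$ can form singularities \cite{Si85}. For $\sigma=2$, Guo \cite{G98} showed that the force prevents this for irrotational flows, by combining Klein--Gordon decay with Shatah's normal form \cite{Sh85}. Guo and Pausader \cite{GP11} treated the ion model, whose normal form is singular at frequency zero. For Riesz forces, local solutions and blow-up were studied in \cite{CJ22}, damped flows in \cite{CJ23}, and expanding flows with zero background in \cite{DD22,CJL25}.

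The stability of $(1,0)$ for \eqref{ER} is due to Choi, Jung and Lee \cite{CJL26}. Their method was later extended by \'Swierczewska-Gwiazda, Xu and Zhang \cite{SXZ26} to the Navier--Stokes--Riesz system, uniformly in the viscosity. Our purpose is to give a simpler proof of the theorem of \cite{CJL26}.

As in \cite{CJL26}, the main text takes $\gamma=3$ and $c_\gamma=1/3$. Appendix \ref{app} gives the changes for other pressures. For irrotational flows with $\rho=1+n>0$, the system then reads
\begin{equation}\label{ER1}
\pa_tn+\nabla\cdot(u+nu)=0,\qquad
\pa_tu+\nabla\Big(n+|\nabla|^{-\sigma}n+\tfrac12n^2+\tfrac12|u|^2\Big)=0.
\end{equation}
Fix $p$ and $\kappa$ with
\begin{equation}\label{p}
6<p<\infty,\quad \kappa=\tfrac12\quad\text{if }0<\sigma\le1,\qquad\qquad
8<p<\infty,\quad \kappa=\tfrac13\quad\text{if }1<\sigma<2,
\end{equation}
and put
\[
a=1-\frac\sigma2,\qquad \theta=1-\frac2p,\qquad \beta_\sigma=(1+\kappa)\theta .
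\]
Thus $\beta_\sigma$ equals $3(\frac12-\frac1p)$ in the first case and $\frac83(\frac12-\frac1p)$ in the second. In both, $\beta_\sigma>1$ and $\frac23<\theta<1$. The norms are
\[
\|f\|_E=\||\nabla|^{-a}f\|_{H^{2s}},\qquad
\|f\|_X=\|f\|_E+(1+t)^{\beta_\sigma}\|f\|_{W^{s,p}},\qquad
\|f\|_Y=\|f\|_E+\|f\|_{W^{s+3\theta,p'}}.
\]

\begin{theorem}\label{main}
Let $0<\sigma<2$, let $p$ satisfy \eqref{p}, and let $s\ge13$. There are $\varepsilon,C>0$ with the following property. If
\[
\|(n_0,u_0)\|_Y\le\varepsilon\quad\text{and}\quad\nabla\times u_0=0,
\]
then \eqref{ER} has a global irrotational solution $(1+n,u)$ such that $(n,u)\in C^1([0,\infty);H^{2s-3})$, $|n|\le\frac12$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\Big(\|(n,u)(t)\|_X+\|n(t)\|_{\dot H^{-1}}\Big)\le C\|(n_0,u_0)\|_Y .
\end{equation}
No other solution has these properties. In particular, $\|(n,u)(t)\|_{W^{s,p}}\le C\varepsilon(1+t)^{-\beta_\sigma}$.
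\end{theorem}

\begin{remark}
For $s\ge16$ this gives \cite[Theorem 1.1]{CJL26}, up to the normalization of one constant. The bound is written there as $\sup_t\|(n,u)\|_X\le2\varepsilon$, while the proof in \cite[Section 5.2]{CJL26} yields an unspecified constant, as in \eqref{bound}. The form with $2\varepsilon$ follows from \eqref{bound} once the norm of $Y$ is multiplied by $C/2$.

One cannot take $C=2$ in \eqref{bound} for all $\sigma$. Indeed, let $u_0=0$ and let $n_0\ne0$ be radial with $\hat n_0\in C_c^\infty(\R^3\setminus\{0\})$. Sending the amplitude of the data to zero transfers \eqref{bound} to the linearized flow. If $C$ stayed bounded as $\sigma\to0$, we would get $\|\cos(\sqrt2\,t|\nabla|)n_0\|_{L^p}=O(t^{-3\theta/2})$. By d'Alembert's formula for radial waves, this norm is comparable to $t^{-\theta}$ for large $t$.
\end{remark}

\subsection{Difficulties and strategy of the proof}
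The dispersion relation of \eqref{ER1} is
\[
\omega(\xi)=|\xi|\,q(\xi),\qquad q(\xi)=(1+|\xi|^{-\sigma})^{1/2}.
\]
There are two main difficulties. First, the normal form divides by a phase $\Phi=\omega(\xi_1+\xi_2)\pm\omega(\xi_1)\pm\omega(\xi_2)$, which can vanish when one of the three frequencies does. In \cite{CJL26} this is handled by the bilinear estimate of Gustafson, Nakanishi and Tsai \cite{GNT09}. That estimate requires mixed fractional Sobolev norms of the symbol, and bounding them takes a long case analysis of the sizes and angles of the frequencies. The same norms are used in \cite{SXZ26}. Second, for $\sigma<1$ the force has positive order, and the usual energy estimate loses derivatives. Both papers treat this range separately, with an energy weighted by $1/\rho$.

We keep the outer scheme of \cite{G98,GP11,CJL26}, in which a normal form gives integrable decay and the decay closes an energy estimate. We also take from \cite{CJL26} the complex unknown $\alpha$, the use of $\dot H^{-a}$ to absorb the zeros of $\Phi$, and the use of the monotonicity of $q$ to bound $\Phi$ from below. These ideas have counterparts in \cite{GP11}. No result of those papers is used.

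\medskip
\textbf{Step 1} (Truncation and normal form). We cut off high frequencies in the cubic part of the Hamiltonian. This gives an ordinary differential equation with the same structure as \eqref{ER1}. The estimates are proved for this equation, uniformly in the cutoff.

\medskip
\textbf{Step 2} (Linear decay). As in \cite{GPW08,GP11,CJL26}, we reduce to van der Corput's lemma on dyadic shells. In three dimensions one radial integration by parts gains $t^{-1}$ uniformly in $x$, so neither Bessel functions nor a splitting of physical space is needed.

\medskip
\textbf{Step 3} (The kernel). This is the main simplification. We localize all three frequencies dyadically, use the \emph{smallest} and the \emph{largest} as coordinates, and rescale each to unit size. If $L$ is the smallest scale, every derivative of $\Phi$ is then $O(\jb L^2|\Phi|)$. Hence $1/\Phi$ is, on each block, the Fourier transform of an $L^1$ function of controlled norm, and the normal form is a superposition of ordinary products. Bounding symbols through $L^1$ kernels is a standard device; see for instance Ionescu and Pausader \cite{IP14}. The point is that this crude bound suffices here, and that it controls the boundary terms and the cubic term together.

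\medskip
\textbf{Step 4} (Energy). We symmetrize with the Hessian of the Hamiltonian, in the manner of Friedrichs and Lax \cite{FL71}. All top-order terms, including the Riesz force, then cancel by skew-symmetry, for every $\sigma$ and every cutoff.

\subsection{Notation and preliminaries}
Constants in $\lesssim$ and $\sim$ may depend on $\sigma,p,s$ and the pressure law. They do not depend on time, on dyadic parameters, or on the cutoff $R$ below unless this is indicated. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_{W^{j,\ell}}=\|\jb\nabla^jf\|_{L^\ell}$ for $1<\ell<\infty$, and $(\cdot,\cdot)$ is the real $L^2$ inner product. A radial symbol, its profile on $(0,\infty)$ and its Fourier multiplier share one letter.

The function $q\ge1$ is decreasing, $\omega$ is increasing, and
\begin{equation}\label{symbol}
\max\{r,r^a\}\le\omega(r)\le\sqrt2\max\{r,r^a\},\qquad
|\pa^\nu\omega(\xi)|\lesssim_\nu|\xi|^{-|\nu|}\omega(\xi).
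\end{equation}
By Mikhlin's theorem, $q^{-1}$, $\omega\jb\nabla^{-1}$ and $\cR=\nabla/|\nabla|$ are bounded on $L^\ell$ for $1<\ell<\infty$. With $k=2s-a$,
\begin{equation}\label{Enorm}
\|f\|_E\sim\|\omega^{-1}f\|_{L^2}+\|f\|_{H^k},\qquad
\|qf\|_E\sim\|f\|_E+\|f\|_{\dot H^{-1}} .
\end{equation}

Fix a smooth radial $\psi:\R^3\to[0,1]$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $\varphi(\xi)=\psi(\xi)-\psi(2\xi)$, and let $P_N$ have symbol $\varphi(\xi/N)$ for $N\in2^{\mathbb Z}$. We freely use Bernstein's inequalities: for $1\le\ell\le\ell_1\le\infty$ and fixed $j_1,j_2\in\R$,
\[
\|P_Nf\|_{L^{\ell_1}}\lesssim N^{\frac3\ell-\frac3{\ell_1}}\|P_Nf\|_{L^\ell},\qquad
\|\omega^{j_1}\jb\nabla^{j_2}P_Nf\|_{L^\ell}\sim\omega(N)^{j_1}\jb N^{j_2}\|P_Nf\|_{L^\ell}.
\]
We also quote two classical results.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[(i)] {\rm(Kato--Ponce \cite[Appendix]{KP88})} For $j>0$,
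\begin{align}
\|fg\|_{H^j}&\lesssim\|f\|_{L^\infty}\|g\|_{H^j}+\|f\|_{H^j}\|g\|_{L^\infty},\label{prod}\\
\|[\jb\nabla^j,f]g\|_{L^2}&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{j-1}}+\|f\|_{H^j}\|g\|_{L^\infty}.\label{comm}
\end{align}
\item[(ii)] {\rm(van der Corput \cite[Chapter VIII, \S1.2]{St93})} Let $j\ge2$ be an integer. If $\phi$ is real and smooth with $|\phi^{(j)}|\ge\lambda>0$ on a bounded interval $I$, then $|\int_Ie^{i\phi(r)}dr|\le C_j\lambda^{-1/j}$.
\end{enumerate}
\end{lemma}

\subsection{Organization of the paper}
Section \ref{sec2} sets up the truncated system and its normal form. Section \ref{sec3} proves the decay estimates, using a kernel bound that is established in Section \ref{sec4}. Section \ref{sec5} contains the energy estimate and the proof of Theorem \ref{main}.

\section{Normal transformation}\label{sec2}

\subsection{The truncated system}
For $w=(n,u)^T$ define
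\[
\cJ=-\begin{pmatrix}0&\nabla^T\\ \nabla&0\end{pmatrix},\qquad
S_0=\begin{pmatrix}q^2&0\\0&\mathbf I_3\end{pmatrix},\qquad
A(w)=\begin{pmatrix}n&u^T\\ u&n\mathbf I_3\end{pmatrix}.
\]
The operator $\cJ$ is skew-adjoint, the matrix $A(w)$ is symmetric, and $A(w)\tilde w=A(\tilde w)w$. The system \eqref{ER1} is
\begin{equation}\label{Ham}
\pa_tw=\cJ\big(S_0w+\tfrac12A(w)w\big),\qquad w(0)=w_0:=(n_0,u_0)^T.
\end{equation}
For $R\ge1$ let $\Pi$ be the multiplier $\psi(\xi/R)$. Until we let $R\to\infty$ in Section \ref{sec5.2}, we work with
\begin{equation}\label{trunc}
\pa_tw=\cJ\big(S_0w+\tfrac12\Pi(A(v)v)\big),\qquad v=\Pi w,\qquad w(0)=\Pi w_0 .
\end{equation}

Real pairs $(n,u)$ with $\nabla\times u=0$ correspond to complex functions $\alpha$ through
\[
\alpha=qn+i\cR\cdot u,\qquad n=q^{-1}\operatorname{Re}\alpha,\qquad u=-\cR\operatorname{Im}\alpha .
\]
In particular $(S_0w,w)=\|\alpha\|_{L^2}^2$, and $\|w\|_{W^{j,\ell}}\lesssim\|\alpha\|_{W^{j,\ell}}$ for $1<\ell<\infty$. Since $p'<\frac65$, we have $L^{p'}\cap L^2\subset L^{6/5}\subset\dot H^{-1}$. So \eqref{Enorm} gives
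\begin{equation}\label{data}
\|\alpha\|_E\sim\|w\|_E+\|n\|_{\dot H^{-1}},\qquad \|\alpha(0)\|_E\lesssim\|w_0\|_Y .
\end{equation}
In terms of $\alpha$, equation \eqref{trunc} becomes
\begin{equation}\label{alpha}
(\pa_t-i\omega)\alpha=\cQ:=\omega\Pi\Big(-\cR\cdot\big((\Pi n)(\Pi u)\big)+\tfrac i2q^{-1}|v|^2\Big).
\end{equation}
By \eqref{prod} and Sobolev embedding,
\begin{equation}\label{Q}
\|\omega^{-1}\cQ\|_{H^k}\lesssim\|v\|_{L^\infty}\|v\|_{H^k}\lesssim\|\alpha\|_{W^{s,p}}\|\alpha\|_E .
\end{equation}

Let $E_R$ be the Hilbert space of $f\in E$ with $\hat f$ supported in $\{|\xi|\le2R\}$. On $E_R$ the operator $\omega$ is bounded, and $\alpha\mapsto\cQ$ is a continuous quadratic map over $\R$. By Picard's theorem, \eqref{alpha} has a maximal solution $\alpha\in C^1([0,T^*);E_R)$, and $T^*=\infty$ if $\|\alpha\|_E$ stays bounded. Since $E\subset W^{s,p}$, the function
\[
\cX(T)=\sup_{0\le t\le T}\|\alpha(t)\|_X,\qquad 0\le T<T^*,
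\]
is continuous, and $\cX(0)\lesssim\|w_0\|_Y$.

\subsection{Removal of the quadratic terms}
Write $f^+=f$ and $f^-=\bar f$. By \eqref{alpha}, $\cQ$ is a finite sum
\begin{equation}\label{Qsum}
\cQ=\sum T_0\,\omega\big(T_1\alpha^{\iota_1}\cdot T_2\alpha^{\iota_2}\big),\qquad\iota_1,\iota_2\in\{+,-\},
\end{equation}
where the $T_j$ are scalar Fourier multipliers bounded on every $L^\ell$, $1<\ell<\infty$, uniformly in $R$. For each term put $\Phi=\omega(\xi_1+\xi_2)-\iota_1\omega(\xi_1)-\iota_2\omega(\xi_2)$ and
\[
B[f,g](x)=\frac1{(2\pi)^6}\iint_{\R^3\times\R^3}e^{ix\cdot(\xi_1+\xi_2)}\,\frac{\omega(\xi_1+\xi_2)}{\Phi}\,\hat f(\xi_1)\hat g(\xi_2)\,d\xi_1d\xi_2,\qquad f,g\in E_R .
\]
By Lemma \ref{phase} below, the symbol is $O_R(|\xi_1|^{-a}|\xi_2|^{-a})$ for $|\xi_1|,|\xi_2|\le2R$. By Cauchy--Schwarz, the Fourier transform of $B[f,g]$ is then $O_R(\|f\|_E\|g\|_E)$, and it is supported in $\{|\xi|\le4R\}$. So $B:E_R\times E_R\to L^2$ is continuous, which justifies the product rule and the dyadic expansions used below. By construction,
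\[
\omega B[f,g]-\iota_1B[\omega f,g]-\iota_2B[f,\omega g]=\omega(fg).
\]
With the same sum as in \eqref{Qsum}, define
\[
\cG=\sum T_0B[T_1\alpha^{\iota_1},T_2\alpha^{\iota_2}],\qquad
\cC=\sum T_0\Big(B[T_1\cQ^{\iota_1},T_2\alpha^{\iota_2}]+B[T_1\alpha^{\iota_1},T_2\cQ^{\iota_2}]\Big).
\]
Since $\pa_t\alpha^\iota=i\iota\omega\alpha^\iota+\cQ^\iota$, we obtain $(\pa_t-i\omega)\cG=\cC-i\cQ$. Hence $(\pa_t-i\omega)(\alpha-i\cG)=-i\cC$, that is,
\begin{equation}\label{Duhamel}
\alpha(t)=e^{it\omega}\big(\alpha(0)-i\cG(0)\big)+i\cG(t)-i\int_0^te^{i(t-\tau)\omega}\cC(\tau)\,d\tau .
\end{equation}

\section{\texorpdfstring{$L^p$}{Lp} decay estimates}\label{sec3}

\subsection{Linear flow}
We include the unbounded factor $q$ in the linear estimate, because the hypothesis of Theorem \ref{main} concerns $n_0$ while $\alpha(0)$ contains $qn_0$.

\begin{proposition}\label{linear}
For $t\ge0$,
\[
\|e^{it\omega}f\|_{L^p}\lesssim\|e^{it\omega}qf\|_{L^p}\lesssim(1+t)^{-\beta_\sigma}\|f\|_{W^{3\theta,p'}} .
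\]
\end{proposition}

\begin{proof}
The first inequality is the boundedness of $q^{-1}$. For $t\le1$ the second follows from the embeddings $\dot H^{3\theta/2}\subset L^p$ and $W^{3\theta,p'}\subset H^{3\theta/2}$, because $3\theta/2>1$ gives $|\xi|^{3\theta/2}q(\xi)\lesssim\jb\xi^{3\theta/2}$.

Let $t\ge1$. We first claim that for all $y\in\R$ and all intervals $I\subset[N/2,2N]$,
\begin{equation}\label{1D}
\Big|\int_Ie^{i(t\omega(r)+yr)}\,dr\Big|\lesssim N(th)^{-\kappa},\qquad h:=\min\{N,N^{-1}\}.
\end{equation}
Differentiation gives
\[
\frac{\omega(r)}{\omega'(r)}=r\,\frac{1+r^\sigma}{a+r^\sigma},\qquad
r^2\omega''(r)=\frac{\sigma r^a\big((\sigma-1)r^\sigma-a\big)}{2(1+r^\sigma)^{3/2}} .
\]
If $\sigma\le1$, then $\omega''$ has no zero, and we set $I_0=\emptyset$. If $\sigma>1$, it has exactly one zero, which is simple, and we fix a compact interval $I_0\subset(0,\infty)$ around it on which $|\omega'''|\gtrsim1$. Outside $I_0$ we have $r^2|\omega''(r)|\gtrsim\min\{r,r^{-1}\}$. Indeed, the left side behaves like $r^a$ at zero, and at infinity like $r^{1-\sigma}$ if $\sigma\ne1$ and like $r^{-1}$ if $\sigma=1$. By Lemma \ref{tools}(ii), the at most two intervals forming $I\setminus I_0$ contribute $\lesssim N\min\{1,(th)^{-1/2}\}\le N(th)^{-\kappa}$. If $I\cap I_0\neq\emptyset$, then $N\sim1$ and $\kappa=\frac13$, and this interval contributes $O(t^{-1/3})$. This proves \eqref{1D}.

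In polar coordinates, the convolution kernel of $e^{it\omega}qP_N$ is a constant multiple of
\[
\int_0^\infty e^{it\omega(r)}\omega(r)\varphi(r/N)\frac{\sin r|x|}{|x|}\,dr
=\frac it\int_0^\infty e^{it\omega(r)}\Big(b(r)\cos r|x|+rb'(r)\frac{\sin r|x|}{r|x|}\Big)dr,
\]
where we integrated by parts and $b(r)=\varphi(r/N)\omega(r)/\omega'(r)$. The factors $\cos r|x|$ and $\frac{\sin r|x|}{r|x|}$ are the averages of $e^{iyr}$ over $y=\pm|x|$ and over $y\in[-|x|,|x|]$. The amplitudes $b$ and $rb'$ are supported in $[N/2,2N]$ and have total variation $O(N)$. So \eqref{1D} gives
\[
\|e^{it\omega}qP_N\|_{L^1\to L^\infty}\lesssim t^{-1}N^2(th)^{-\kappa}\lesssim t^{-1-\kappa}N^{3/2}\jb N .
\]
Interpolating with $\|e^{it\omega}qP_N\|_{L^2\to L^2}\lesssim q(N)$ and summing, we find
\[
\|e^{it\omega}qf\|_{L^p}\lesssim t^{-\beta_\sigma}\sum_NN^{3\theta/2}\jb N^{-2\theta}q(N)^{1-\theta}\,\|f\|_{W^{3\theta,p'}} .
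\]
The summand is $O(N^{2/3})$ for $N\le1$, since $\theta>\frac23$ and $q(N)\lesssim N^{-1}$. It is $O(N^{-\theta/2})$ for $N\ge1$.
\end{proof}

\subsection{Decay estimates}
The bilinear estimates rest on the next proposition, which is proved in Section \ref{sec4}. We write $\xi_0=-\xi_1-\xi_2$.

\begin{proposition}\label{kernel}
Let $N_0,N_1,N_2\in2^{\mathbb Z}$ and $L=\min_jN_j$. There is $K\in L^1(\R^6)$ with
\[
\|K\|_{L^1}\lesssim\frac{\jb L^{10}}{\omega(L)}
\]
such that $\hat K(\xi_1,\xi_2)=1/\Phi$ whenever $N_j/2\le|\xi_j|\le2N_j$ for $j=0,1,2$.
\end{proposition}

Define
\[
[f]_\ell=\sup_N\frac{\jb N^{s+6}}{\omega(N)}\|P_Nf\|_{L^\ell}.
\]
Conjugation and the multipliers $T_j$ are bounded in these norms for $1<\ell<\infty$.

\begin{lemma}\label{bilinear}
Let $(\ell,m)=(2,p')$ or $(\ell,m)=(p,p)$. For $f,g\in E_R$,
\[
\|B[f,g]\|_{W^{s+3,m}}\lesssim[f]_\ell\,[g]_\ell .
\]
\end{lemma}

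\begin{proof}
By Proposition \ref{kernel},
\begin{equation}\label{block}
P_{N_0}B[P_{N_1}f,P_{N_2}g]=\iint K(y_1,y_2)\,\omega P_{N_0}(f_1f_2)\,dy_1dy_2,
\end{equation}
where $f_1=P_{N_1}f(\cdot-y_1)$ and $f_2=P_{N_2}g(\cdot-y_2)$. Both choices of exponents satisfy $\frac2\ell=\frac1m+\frac1p$ and $2\le\ell\le p$. H\"older's inequality, with Bernstein's inequality at the smallest frequency, therefore gives
\[
\|P_{N_0}(f_1f_2)\|_{L^m}\lesssim L^{3/p}\|f_1\|_{L^\ell}\|f_2\|_{L^\ell}.
\]
Explicitly, if $L=N_0$ we pass from $L^{\ell/2}$ to $L^m$. If $L=N_j$ with $j\in\{1,2\}$, we place $f_j$ in $L^{\ell_1}$, where $\frac1{\ell_1}=\frac1\ell-\frac1p$. So the $W^{s+3,m}$ norm of \eqref{block} is at most a constant times
\[
L^{3/p}\,\frac{\jb L^{10}}{\omega(L)}\,\frac{\omega(N_0)\omega(N_1)\omega(N_2)\,\jb{N_0}^{s+3}}{\jb{N_1}^{s+6}\jb{N_2}^{s+6}}\,[f]_\ell[g]_\ell .
\]
Let $M=\max_jN_j$. The block \eqref{block} vanishes unless the two largest $N_j$ are comparable. In that case
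\[
\omega(N_0)\omega(N_1)\omega(N_2)\sim\omega(L)\omega(M)^2,\qquad\jb{N_1}\jb{N_2}\gtrsim\jb L\jb M,
\]
and each pair $(L,M)$ comes from $O(1)$ triples. The lemma follows because
\[
\sum_LL^{3/p}\jb L^{4-s}\sum_M\omega(M)^2\jb M^{-3}<\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{decay}
For $0\le t\le T<T^*$,
\[
(1+t)^{\beta_\sigma}\|\alpha(t)\|_{W^{s,p}}\lesssim\|w_0\|_Y+\cX(T)^2+\cX(T)^3 .
\]
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{three}
[\alpha]_2\lesssim\|\alpha\|_E,\qquad
[\cQ]_2\lesssim\|\alpha\|_E\|\alpha\|_{W^{s,p}},\qquad
[\alpha]_p^2\lesssim\|\alpha\|_E\|\alpha\|_{W^{s,p}} .
\end{equation}
The first two follow from $\omega(r)\ge r^a$ and \eqref{Q}, since $s+6\le k$. For the third, Bernstein's inequality gives
\[
\|P_N\alpha\|_{L^p}^2\lesssim N^{3\theta/2}\|P_N\alpha\|_{L^2}\|P_N\alpha\|_{L^p}
\lesssim N^{a+3\theta/2}\jb N^{-3s}\|\alpha\|_E\|\alpha\|_{W^{s,p}} .
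\]
Here $N^{a+3\theta/2}\le\omega(N)^2\jb N$ because $1<3\theta/2<2$, and $1-3s\le-2(s+6)$ because $s\ge13$.

Lemma \ref{bilinear} and \eqref{three} now yield
\begin{align*}
\|\cG(0)\|_{W^{s+3,p'}}&\lesssim[\alpha(0)]_2^2\lesssim\cX(T)^2,\\
\|\cG(t)\|_{W^{s,p}}&\lesssim[\alpha(t)]_p^2\lesssim(1+t)^{-\beta_\sigma}\cX(T)^2,\\
\|\cC(t)\|_{W^{s+3,p'}}&\lesssim[\alpha(t)]_2[\cQ(t)]_2\lesssim(1+t)^{-\beta_\sigma}\cX(T)^3 .
\end{align*}
Moreover $\alpha(0)=qf$ with $f=\Pi(n_0+iq^{-1}\cR\cdot u_0)$, and $\|f\|_{W^{s+3\theta,p'}}\lesssim\|w_0\|_Y$. We insert these bounds in \eqref{Duhamel} and apply Proposition \ref{linear}. The result follows, since $\beta_\sigma>1$ implies
\[
\int_0^t(1+t-\tau)^{-\beta_\sigma}(1+\tau)^{-\beta_\sigma}\,d\tau\lesssim(1+t)^{-\beta_\sigma}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$L^1$}{L1} estimate of the kernel \texorpdfstring{$K$}{K}}\label{sec4}
In this section $\Phi=\pm\omega(\xi_0)\pm\omega(\xi_1)\pm\omega(\xi_2)$ with arbitrary fixed signs, and $\xi_0+\xi_1+\xi_2=0$. The three frequencies thus play the same role.

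\subsection{Lower bound for the phase function}

\begin{lemma}\label{phase}
If $r=\min_j|\xi_j|>0$, then $|\Phi|\gtrsim\omega(r)\jb r^{-2}$.
\end{lemma}

\begin{proof}
Let $r\le r_1\le r_2$ be the three lengths, so that $r_2\le r+r_1$. Since $\omega$ increases and $q$ decreases, every choice of signs gives
\[
|\Phi|\ge\omega(r)+\omega(r_1)-\omega(r_2)\ge rq(r)+r_1q(r_1)-(r+r_1)q(r+r_1)\ge r\big(q(r)-q(2r)\big).
\]
The last expression is at least
\[
r\,\frac{q(r)^2-q(2r)^2}{2q(r)}=\frac{1-2^{-\sigma}}2\,\frac{\omega(r)}{1+r^\sigma}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}
Choose a smooth radial $\chi$ that is supported in $\{\frac14\le|\xi|\le4\}$ and equals $1$ on $\{\frac12\le|\xi|\le2\}$. Let $K$ be the inverse Fourier transform of
\[
\mathfrak m=\frac1\Phi\prod_{j=0}^2\chi(\xi_j/N_j).
\]
The norm $\|K\|_{L^1}$ does not change when $\mathfrak m$ is composed with an invertible linear map of $\R^6$. So we may relabel the frequencies so that $L=N_1\le N_0\le N_2=:M$, and use the variables $(\zeta,\eta)$ given by
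\[
\xi_1=L\zeta,\qquad\xi_2=M\eta,\qquad\xi_0=-M(\eta+\delta\zeta),\qquad\delta=L/M\le1 .
\]
We may assume $N_0\sim M$, since otherwise $\mathfrak m=0$. Below, $\pa^\nu$ is a derivative in $(\zeta,\eta)$ of order at most $4$. The three cutoffs have bounded derivatives. On the support of $\mathfrak m$ we have $\frac14\le|\zeta|,|\eta|\le4$, and \eqref{symbol} and Lemma \ref{phase} give
\begin{equation}\label{each}
|\pa^\nu(\omega(\xi_j))|\lesssim\omega(N_j),\qquad\omega(L)\lesssim\jb L^2|\Phi| .
\end{equation}
We claim that on this support
\begin{equation}\label{key}
|\pa^\nu\Phi|\lesssim\jb L^2|\Phi| .
\end{equation}

If $\delta\ge\frac1{64}$, all $\omega(N_j)$ are comparable to $\omega(L)$, and \eqref{key} follows from \eqref{each}. Let $\delta<\frac1{64}$. Then $|\xi_1|\le|\xi_0|$, and $|\eta+\tau\delta\zeta|\sim1$ for $0\le\tau\le1$. If $\omega(\xi_0)$ and $\omega(\xi_2)$ enter $\Phi$ with the same sign, then $|\Phi|\ge\omega(\xi_2)\sim\omega(M)$, and \eqref{each} again suffices. If they enter with opposite signs, we write
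\[
\omega(\xi_0)-\omega(\xi_2)=L\int_0^1\zeta\cdot(\nabla\omega)\big(M(\eta+\tau\delta\zeta)\big)\,d\tau .
\]
By \eqref{symbol}, each $\pa^\nu$ of this difference is $\lesssim L\omega(M)/M=Lq(M)\le\omega(L)$. Hence $|\pa^\nu\Phi|\lesssim\omega(L)$, and \eqref{key} is proved.

Now $\pa^\nu(1/\Phi)$ is $1/\Phi$ times a linear combination of products of at most four factors $\pa^{\nu'}\Phi/\Phi$. By \eqref{each} and \eqref{key}, $|\pa^\nu\mathfrak m|\lesssim\jb L^{10}/\omega(L)$. Since $\jb y^{-4}\in L^2(\R^6)$ and $\mathfrak m$ is supported in a fixed ball, Cauchy--Schwarz and Plancherel give
\[
\|K\|_{L^1}\lesssim\|\mathfrak m\|_{H^4_{\zeta,\eta}(\R^6)}\lesssim\frac{\jb L^{10}}{\omega(L)} .
\]
This proves Proposition \ref{kernel}.\qed

\section{Global-in-time well-posedness}\label{sec5}

\subsection{Energy estimates}
Let $S=S(t)$ be symmetric and suppose that $\pa_tz=\cJ(Sz+F)$. Since $(Sz,\cJ Sz)=0$,
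\begin{equation}\label{identity}
\frac d{dt}(Sz,z)=((\pa_tS)z,z)-2(\cJ Sz,F).
\end{equation}
Pairings that involve $S_0$ are read on the Fourier side. They converge at low frequencies whenever $(S_0z,z)<\infty$, because $|\xi|q^2=\omega q\lesssim\jb\xi q$. The same inequality gives
\begin{equation}\label{JS}
\|\cJ S_0z\|_{H^{-1}}\lesssim(S_0z,z)^{1/2}.
\end{equation}

\begin{lemma}\label{energy}
There is $\delta_0\in(0,1]$, independent of $R$, such that $\cX(T)\le\delta_0$ implies
\[
\|\alpha(t)\|_E\lesssim\|w_0\|_Y+\cX(T)^{3/2},\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
We estimate the two parts of the norm in \eqref{Enorm}. Since $\beta_\sigma>1$, we have $\int_0^T\|\alpha\|_{W^{s,p}}\,dt\lesssim\cX(T)$. Duhamel's formula for \eqref{alpha}, together with \eqref{data} and \eqref{Q}, gives
\[
\|\omega^{-1}\alpha(t)\|_{L^2}\lesssim\|w_0\|_Y+\cX(T)^2 .
\]

Next let $z=\jb\nabla^kw$. By \eqref{trunc}, $\pa_tz=\cJ(Sz+\Pi F)$ with
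\[
S=S_0+\Pi A(v)\Pi,\qquad F=\tfrac12\jb\nabla^k(A(v)v)-A(v)\jb\nabla^kv .
\]
We have $\|z\|_{L^2}^2\le(S_0z,z)=\|\alpha\|_{H^k}^2$ and $\|v\|_{L^\infty}\lesssim\delta_0$. For small $\delta_0$, this and \eqref{JS} give
\[
(Sz,z)\sim\|\alpha\|_{H^k}^2,\qquad\|\cJ Sz\|_{H^{-1}}\lesssim\|\alpha\|_{H^k}.
\]
Because $\pa_j(A(v)v)=2A(v)\pa_jv$,
\[
\pa_jF=[\jb\nabla^k,A(v)]\pa_jv-\pa_j(A(v))\jb\nabla^kv .
\]
Applying \eqref{prod} to $F$ and \eqref{comm} to $\pa_jF$, we obtain
\begin{equation}\label{F}
\|F\|_{H^1}\lesssim\big(\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}\big)\|v\|_{H^k}\lesssim\|\alpha\|_{W^{s,p}}\|\alpha\|_{H^k}.
\end{equation}
Finally, by \eqref{alpha}, \eqref{Q} and $\|\alpha\|_E\le1$,
\[
\|\pa_tS\|_{L^2\to L^2}\lesssim\|\pa_tv\|_{L^\infty}\lesssim\|\pa_t\alpha\|_{W^{1,p}}\lesssim\|\alpha\|_{W^{2,p}}+\|\cQ\|_{H^3}\lesssim\|\alpha\|_{W^{s,p}} .
\]
So \eqref{identity} yields $|\frac d{dt}(Sz,z)|\lesssim\|\alpha\|_{W^{s,p}}\|\alpha\|_{H^k}^2$. Integrating in time gives $\|\alpha(t)\|_{H^k}^2\lesssim\|w_0\|_Y^2+\cX(T)^3$.
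\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec5.2}
We may assume $w_0\ne0$ in the construction, since otherwise $w=0$ is a solution.

\medskip
$\bullet$ \emph{Uniform bounds.} By Theorem \ref{decay} and Lemma \ref{energy}, there is $C_0$, independent of $R$, such that $\cX(0)\le C_0\|w_0\|_Y$ and
\[
\cX(T)\le C_0\big(\|w_0\|_Y+\cX(T)^{3/2}\big)\quad\text{whenever }\cX(T)\le\delta_0 .
\]
Choose $\varepsilon$ with $3C_0\varepsilon\le\delta_0$ and $(3C_0\varepsilon)^{3/2}\le\varepsilon$. Then $\cX(T)\le3C_0\|w_0\|_Y$ implies $\cX(T)\le2C_0\|w_0\|_Y$. By continuity the latter bound holds for all $T<T^*$, and so $T^*=\infty$. By \eqref{data}, the solutions $w_R$ of \eqref{trunc} satisfy \eqref{bound} uniformly in $R$.

\medskip
$\bullet$ \emph{The limit $R\to\infty$.} By \eqref{alpha} and \eqref{Q}, the corresponding $\alpha_R$ are bounded in $H^k$ and Lipschitz in time with values in $H^{k-1}$, uniformly in $R$. By Arzel\`a--Ascoli, $w_R\to w$ locally uniformly on $\R^3\times[0,\infty)$ along a sequence $R\to\infty$. Also $\Pi w_R\to w$ locally uniformly, since $\|\Pi w_R-w_R\|_{L^\infty}\lesssim R^{-1}\|\nabla w_R\|_{L^\infty}$.

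For each $t$, the convergence holds weakly in each of the reflexive spaces occurring in \eqref{bound}. Hence $w=(n,u)^T$ satisfies \eqref{bound}, $u$ is irrotational, and the associated $\alpha$ is Lipschitz with values in $H^{k-1}$. Now integrate \eqref{trunc} in time and test against a Schwartz function $\phi$. The linear term converges because $S_0\cJ\phi\in L^2$, and the quadratic term converges by dominated convergence. So $w$ solves \eqref{Ham}.

Since $\nabla q^2n=\cR\omega\operatorname{Re}\alpha$, the right side of \eqref{Ham} is continuous with values in $H^{k-2}\subset H^{2s-3}$. Thus $w\in C^1([0,\infty);H^{2s-3})$. After decreasing $\varepsilon$, \eqref{bound} gives $|w|\le\frac14$, and $(1+n,u)$ is a classical solution of \eqref{ER}.

\medskip
$\bullet$ \emph{Uniqueness.} Let $\tilde w$ be another solution with the stated properties, and put $z=w-\tilde w$. Then $\pa_tz=\cJ Sz$ with $S=S_0+\frac12A(w+\tilde w)$. We have $\frac12\|z\|_{L^2}^2\le(Sz,z)<\infty$, and \eqref{identity} gives
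\[
\frac d{dt}(Sz,z)\lesssim\|\pa_t(w+\tilde w)\|_{L^\infty}(Sz,z).
\]
By Gr\"onwall's lemma, $z=0$.\qed

\begin{remark}
The solution is also continuous in time with values in $E\subset W^{s,p}$. To see this, define $z,S,F$ as in Lemma \ref{energy}, but for the limit $w$ and without cutoffs. Then
\[
\pa_t\Pi z=\cJ\big(S\Pi z+\Pi F+[\Pi,A(w)]z\big).
\]
The last two terms in the parentheses are bounded in $H^1$ uniformly in $R$ and $t$. For the first use \eqref{F}. For the second, write the commutator as an integral operator and use $|w(x)-w(y)|\lesssim|x-y|$. By \eqref{identity}, $(S\Pi z,\Pi z)$ is uniformly Lipschitz in $t$, and hence so is its limit $(Sz,z)$. As $\alpha$ is weakly continuous in $H^k$ and $A(w)$ is continuous in $L^\infty$, it follows that $\alpha$ is strongly continuous in $H^k$. Finally, $\omega^{-1}\alpha$ is Lipschitz in $L^2$ by \eqref{alpha} and \eqref{Q}.
\end{remark}

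\appendix

\section{General pressure laws}\label{app}
Let $c_\gamma>0$ and $\gamma>1$. Put $c=(\gamma c_\gamma)^{1/2}$ and $\lambda=c^{-2/\sigma}$. The substitution $(\rho,u)(x,t)=(\tilde\rho,c\tilde u)(\lambda x,c\lambda t)$ reduces \eqref{ER} to the case $\gamma c_\gamma=1$ and replaces all norms by equivalent ones. Choose $G\in C_c^\infty(\R)$ with $G(n)=O(n^2)$ such that
\[
\frac{(1+n)^{\gamma-1}-1}{\gamma-1}=n+\frac{\gamma-2}2n^2+nG(n)\qquad\text{for }|n|\le\tfrac12 .
\]
In \eqref{Ham}, \eqref{trunc} and the definition of $F$, replace the map $w\mapsto\frac12A(w)w$ by
\[
\mathcal N(w)=\Big(\frac{\gamma-2}2n^2+nG(n)+\frac12|u|^2,\ nu\Big)^T,
\]
and let $A(w)$ be its Jacobian matrix. This matrix is still symmetric and vanishes at $w=0$. Picard's theorem applies as before, since $n\mapsto nG(n)$ is Lipschitz on $L^2$.

We use Moser's estimate \cite[Theorem 2.87]{BCD11}: if $\Psi$ is smooth with $\Psi(0)=0$, $j>0$ and $\|f\|_{L^\infty}\le1$, then $\|\Psi(f)\|_{H^j}\le C_{\Psi,j}\|f\|_{H^j}$. With this and \eqref{prod}, the proofs of \eqref{Q} and Lemma \ref{energy} are unchanged as long as $\cX(T)\le\delta_0$, because $\pa_j\mathcal N(v)=A(v)\pa_jv$.

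The nonlinearity $\cQ$ is now a sum of the form \eqref{Qsum} plus $\cQ_3=i|\nabla|\Pi(fG(f))$, where $f=\Pi n$. Define $\cG$ and $\cC$ by summing over the quadratic terms only, with the full $\cQ$ inside $\cC$. Then \eqref{Duhamel} holds with $\cC+i\cQ_3$ in place of $\cC$. With $j=\lceil s\rceil+4\le k$, the Leibniz rule, \eqref{prod} and $L^1\cap L^2\subset L^{p'}$ give
\[
\|\cQ_3\|_{W^{s+3,p'}}\lesssim\sum_{|\nu|\le j}\|\pa^\nu(fG(f))\|_{L^1\cap L^2}\lesssim\|f\|_{H^j}\|G(f)\|_{H^j}\lesssim\|f\|_{L^\infty}\|f\|_{H^j}^2\lesssim(1+t)^{-\beta_\sigma}\cX(T)^3 .
\]
This is the bound satisfied by $\cC$, so Theorem \ref{decay} holds when $\cX(T)\le\delta_0$. Section \ref{sec5.2} then applies, with $S=S_0+\int_0^1A(\tilde w+\tau z)\,d\tau$ in the uniqueness argument.

\end{document}
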